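\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\newcommand{\hwc}{horizontally weakly conformal}
\newcommand{\h}{\mathcal{H}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\rn}{{\mathbb R}}
\newcommand{\sn}{{\mathbb S}}
\newcommand{\ep}{\varepsilon}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\g}{grad}
\DeclareMathOperator{\id}{Id}

\begin{document}

\begin{abstract}
Non-constant harmonic morphisms are open and have no critical point of infinite order.
This article decides whether horizontal weak conformality alone forces these two
properties, a question which goes back to the work of Fuglede. We first characterize
horizontally weakly conformal maps by their action on test functions and deduce a sharp
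three-circle theorem. It gives a positive answer, for arbitrary smooth metrics and
targets of dimension at least two, for maps of class $C^2$ and even $C^{1,\alpha}$ with
$\alpha>1/2$. As a consequence, a non-constant smooth horizontally weakly conformal map
$M^m\to N^n$ is a submersion when $m<2n-2$. We then show that the answer is negative in
class $C^1$: if $m>n\geqslant 2$, every continuous map on a compact manifold is a
uniform limit of $C^1$ horizontally weakly conformal maps.
\end{abstract}

\title[Openness and flexibility]{Openness and flexibility of horizontally weakly
conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two basic features of a non-constant holomorphic function are that it is open and that
it is nowhere constant to infinite order. Fuglede proved in~\cite{Fug} that both
survive for harmonic morphisms between Riemannian manifolds. These maps are described
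by two conditions, harmonicity and horizontal weak conformality (\cite{Fug,Ish}), and
it is the first one which brings in the unique continuation theory of elliptic
equations.

The second condition is of first order and is worth studying by itself. It covers
conformal maps, Riemannian submersions and, for complex-valued functions, the eikonal
equation $g(\g\phi,\g\phi)=0$. But it is not elliptic when the fibres have positive
dimension, and its local theory (\cite{Fug82,ABB}, see also~\cite[Sections~4.4
and~5.7]{B-W}) has to assume that critical points are of finite order. Can this
assumption fail for a non-constant map? Is such a map always open? These questions
originate in Fuglede's papers and, to our knowledge, have remained unanswered outside
the harmonic, real-analytic and equidimensional cases.

Our starting point is the work~\cite{L-O} of Loubeau and Ou, who treat {\hwc} maps
without supposing them harmonic. They insert test functions in a composition law, after
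Ishihara, and use that second derivatives in horizontal directions are determined by
the dilation. We employ the same two tools, but take the trace over a single horizontal
plane, chosen to contain the gradient of the pulled-back function. The derivatives of
the dilation then cancel and the mean curvature of the fibres never enters.

What remains is a maximum principle, valid for all smooth {\hwc} maps and stable under
uniform limits. It leads to a version of Hadamard's three-circle theorem, modelled on
the one of Liu for K\"ahler manifolds (\cite{Liu}), and to our first main result,
Theorem~\ref{open}: a non-constant {\hwc} map of class $C^{1,\alpha}$, $\alpha>1/2$,
into a manifold of dimension at least two, is open and of finite order everywhere.

Some regularity is indispensable. The definition makes sense for $C^1$ maps, and our
second main result, Theorem~\ref{flex}, is that in this class, as soon as the domain
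has larger dimension than the target, horizontal weak conformality is flexible in the
sense of Nash and Kuiper (\cite{Nash,Kui}). In particular, it has non-trivial solutions
with compact support.

\section{Horizontal conformality and order}

As differentiability will be decisive, we begin with the weakest form of the
definition.

\begin{de}
A $C^1$ map $\phi:(M^m,g)\to(N^n,h)$ is {\em \hwc}, or {\em semiconformal}, if
$$ d\phi_x\circ d\phi_x^{*}=\lambda^2(x)\id $$
at each $x\in M$, for some function $\lambda\geqslant0$, its {\em dilation}. A point is
{\em regular} if $\lambda(x)\neq0$ and {\em critical} otherwise, and the horizontal
space is $\h_x=(\ker d\phi_x)^\perp$.\\
We call $\phi$ {\em tame} if each regular point has a neighbourhood on which $\phi$ is
of class $C^{1,\alpha}$ for some $\alpha>1/2$.
\end{de}

\begin{rk}
i) For $n=1$ the condition is empty, so this case will be excluded.\\
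ii) Maps of class $C^2$ are tame. When $m=n$, all {\hwc} maps are tame, since $C^1$
conformal diffeomorphisms are smooth (\cite{LF}).\\
iii) Let $\gamma$ be a smooth unit speed curve in $\rn^{n+1}$ and $(E_i)$ an
orthonormal frame of its normal bundle, parallel for the normal connection. Near the
curve, $\gamma(s)+\sum y^iE_i(s)\mapsto y$ is a Riemannian submersion. If $\gamma$ is
straight only for $s\leqslant 0$, this map is affine on an open set without being
affine. So solutions need not be analytic, and two of them can agree on an open set
and differ elsewhere.
\end{rk}

The behaviour of a map near a point is measured by its maximum modulus.

\begin{de}
For a continuous map $\phi:M\to N$, put
$$ \mm_x(r)=\sup\{d(\phi(x),\phi(x')) \,:\, d(x,x')\leqslant r\}. $$
The point $x$ is of {\em infinite order} if $\mm_x(r)=O(r^k)$ as $r\to0$ for every $k$,
and of {\em finite order} otherwise. In the second case, if $\phi$ is smooth, the first
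non-zero homogeneous term $P:T_xM\to T_{\phi(x)}N$ of its Taylor series in normal
coordinates is its {\em symbol}, and the degree of $P$ is its {\em order}, at $x$.
\end{de}

\begin{rk}\label{symbol}
i) Comparing terms of lowest degree shows that the symbol of a smooth {\hwc} map is
{\hwc} (\cite{Fug,Fug82}). The study of critical points rests on this fact, see for
instance~\cite{M-V}.\\
ii) Ababou, Baird and Brossard proved that a {\hwc} polynomial map $\rn^q\to\rn^n$,
$n\geqslant2$, is harmonic, and that its degree $p\geqslant 1$ satisfies
$q\geqslant p(n-2)+2$ (\cite{ABB}). We need this only for Corollary~\ref{smooth}.
\end{rk}

At a regular point of a smooth {\hwc} map, we have, for $X,Y\in\h$,
\begin{equation}\label{sff}
\nabla d\phi(X,Y)=X(\ln\lambda)d\phi(Y)+Y(\ln\lambda)d\phi(X)
-g(X,Y)d\phi(\g\ln\lambda),
\end{equation}
see~\cite[Lemma~4.5.1]{B-W}. This is the identity from which the bitension field is
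computed in~\cite{L-O}.

\medskip
\noindent Conventions: Manifolds are connected and without boundary, metrics are smooth
and $m\geqslant n\geqslant2$. Open and closed balls are written $B(x,r)$ and
$\bar B(x,r)$, linear maps carry the Hilbert-Schmidt norm, and vectors are identified
with covectors through the metrics.

\section{The open mapping theorem}

This section describes horizontal weak conformality without reference to the
derivatives of the map, and draws from this description the three-circle theorem,
finiteness of the order and openness.

The part of the Laplacian will be played by a pair of non-linear operators, tested in
the manner of viscosity solutions (\cite{CIL}).

\begin{de}
Let $u$ be a smooth function with $du_x\neq0$. We denote by $L^+u(x)$ and $L^-u(x)$ the
maximum and the minimum of
$$ \frac{\tr_\Pi\nabla du}{|du|^2} $$
over the two-dimensional subspaces $\Pi$ of the tangent space at $x$ which contain
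$\g u$.\\
A continuous map $\phi:(M,g)\to(N,h)$ has {\em property} (T) if
$$ L^+\psi(x)\geqslant L^-f(\phi(x)) $$
whenever $\psi$ and $f$ are smooth functions, defined near $x$ and $\phi(x)$ and with
non-zero differentials there, such that $f\circ\phi-\psi$ has a local maximum at $x$.
\end{de}

\begin{prop}\label{char}
A smooth map is {\hwc} if and only if it has property {\rm (T)}.
\end{prop}

\begin{proof}
Let $\phi$ be {\hwc}, $x$ a regular point and $\Pi\subset\h_x$ a plane. By~\eqref{sff},
$$ \tr_\Pi\nabla d\phi=-2\,d\phi\big((\g\ln\lambda)^{\Pi^\perp}\big), $$
where the superscript is the component orthogonal to $\Pi$. If $\Pi$ contains
$\g(f\circ\phi)$, this vector is annihilated by $df$, and the chain rule reduces to
\begin{equation}\label{plane}
\tr_\Pi\nabla d(f\circ\phi)=\lambda^2\tr_{d\phi(\Pi)}\nabla df .
\end{equation}
Note that $\g(f\circ\phi)=d\phi^*(\g f)$ is horizontal, has length $\lambda|df|$ and is
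sent by $d\phi$ to $\lambda^2\g f$.

If now $f\circ\phi-\psi$ has a local maximum at $x$ and $d\psi_x\neq0$, then
$d(f\circ\phi)=d\psi$ and $\nabla d(f\circ\phi)\leqslant\nabla d\psi$ at $x$. So $x$ is
regular and, as $n\geqslant2$, some horizontal plane contains $\g\psi$. Dividing
\eqref{plane} by $|d\psi|^2=\lambda^2|df|^2$ gives (T).

Conversely, assume (T), put $A=d\phi_x$ and take orthogonal vectors
$v,w\in T_{\phi(x)}N$ with $A^*v\neq0$. In normal coordinates at $\phi(x)$, consider
the test functions
$$ f_t(y)=\langle v,y\rangle(1+t\langle w,y\rangle),\quad t\in\rn, $$
which satisfy $L^-f_t(\phi(x))=0$. With $\psi=f_t\circ\phi$, property (T) reads
$$ L^+(f_0\circ\phi)(x)+2t\,\frac{\langle A^*v,A^*w\rangle}{|A^*v|^2}\geqslant0 . $$
Since $t$ is arbitrary, $\langle AA^*v,w\rangle=0$, and this also holds if $A^*v=0$.
Every non-zero vector is thus an eigenvector of $AA^*$, which must be a multiple of the
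identity.
\end{proof}

\begin{lem}\label{stable}
i) Suppose that $\phi_j\to\phi$ locally uniformly, that $g_j\to g$ and $h_j\to h$
locally in $C^1$, and that $\phi_j$ has property {\rm (T)} for the metrics $g_j$ and
$h_j$. Then $\phi$ has property {\rm (T)} for $g$ and $h$.\\
ii) If $\phi$ has property {\rm (T)} and $\iota$ is a conformal diffeomorphism defined
on an open set containing its image, then $\iota\circ\phi$ has property {\rm (T)}.
\end{lem}

\begin{proof}
i) Let $f\circ\phi-\psi$ have a local maximum at $x$. Adding $d(x,\cdot)^4$ to $\psi$
makes it strict, without changing the $2$-jet of $\psi$ at $x$. Then
$f\circ\phi_j-\psi$ has local maxima at points $x_j\to x$. Where $du\neq0$, the numbers
$L^\pm u$ depend continuously on the $2$-jet of $u$ and the $1$-jet of the metric, so
the inequality at $x_j$ passes to the limit.\\
ii) All planes are horizontal for $\iota$, so \eqref{plane} gives
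$L^-(f\circ\iota)=(L^-f)\circ\iota$.
\end{proof}

To reach maps without second derivatives, we use the quadratic commutator estimate of
Constantin, E and Titi (\cite{CET}), as Conti, De Lellis and Sz\'ekelyhidi did for
isometric embeddings (\cite{CDS}).

\begin{prop}\label{tame}
A tame {\hwc} map has property {\rm (T)}.
\end{prop}

\begin{proof}
A point at which (T) has to be checked is regular, so we can work in coordinate balls,
with $\phi$ of class $C^{1,\alpha}$, $1/2<\alpha<1$, and $\lambda$ bounded away from
zero. The function $U(x)=(x,\phi(x),d\phi_x,\lambda^2(x))$ is of class $C^{\alpha}$ and
satisfies $F(U)=0$, where
$$ F(x,y,A,\Lambda)=A\,g^{-1}(x)A^{T}-\Lambda\,h^{-1}(y). $$
Convolution with an even standard mollifier $\varrho_\ep$ yields, on a smaller ball,
$U_\ep=(x,\phi_\ep,A_\ep,\Lambda_\ep)$ with $A_\ep=d\phi_\ep$. For
$|x'-x|\leqslant\ep$, Taylor's formula gives
$$ 0=F(U(x'))=F(U_\ep(x))+dF_{U_\ep(x)}\big(U(x')-U_\ep(x)\big)+O(\ep^{2\alpha}). $$
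Integrate this in $x'$ against $\varrho_\ep(x-x')$, and then against
$(\partial_i\varrho_\ep)(x-x')$, which has integral zero and $L^1$-norm $O(\ep^{-1})$.
We find that the symmetric matrix $E_\ep=F(U_\ep)$ satisfies
$$ E_\ep=O(\ep^{2\alpha}),\qquad \partial_iE_\ep=O(\ep^{2\alpha-1}). $$
The right inverse $R_\ep=A_\ep^{T}(A_\ep A_\ep^{T})^{-1}$ of $A_\ep$ is bounded and its
first derivatives are $O(\ep^{\alpha-1})$. Hence, for small $\ep$,
$$ g_\ep^{-1}=g^{-1}-R_\ep E_\ep R_\ep^{T} $$
defines smooth metrics which converge to $g$ in $C^1$. By construction,
$A_\ep g_\ep^{-1}A_\ep^{T}=\Lambda_\ep h^{-1}(\phi_\ep)$, i.e. the smooth map
$\phi_\ep$ is {\hwc} for $g_\ep$ and $h$. Proposition~\ref{char} and
Lemma~\ref{stable} conclude the proof.
\end{proof}

We now test (T) on radial functions. For $a,b\geqslant0$, let
$$ s_a(r)=\tfrac{2}{a}\tanh\tfrac{ar}{2},\qquad t_b(\rho)=\tfrac{2}{b}\tan\tfrac{b\rho}{2}. $$
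Here and below, expressions are understood as limits when $a$ or $b$ vanishes, so that
$s_0(r)=r$ and $t_0(\rho)=\rho$.

\begin{thm}\label{three}
Let $\phi:(M,g)\to(N,h)$ have property {\rm (T)}, for example a tame {\hwc} map.
Suppose that $\bar B(x,R)$ is compact, has sectional curvature at least $-a^2$ and is
mapped into a ball $B(\phi(x),R')$ of sectional curvature at most $b^2$, where
$bR'\leqslant\pi$ and $R'$ does not exceed the injectivity radius at $\phi(x)$.\\
Then either $\phi$ is constant on $B(x,R)$, or $\mm_x$ is positive on $(0,R]$ and
$\ln t_b(\mm_x(r))$ is a convex function of $\ln s_a(r)$.
\end{thm}

\begin{proof}
Put $\sigma=\ln s_a$, $\rho=d(\phi(x),\cdot)$, $f=\ln t_b(\rho)$ and
$T=\ln t_b(\mm_x)$, the value $-\infty$ being allowed. We have
$$ \sigma''(r)=-a\coth(ar)\,\sigma'(r),\qquad
(\ln t_b)''(\rho)=-b\cot(b\rho)\,(\ln t_b)'(\rho). $$
By the Hessian comparison theorem, $\nabla d\rho(Y,Y)\geqslant b\cot(b\rho)$ for unit
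vectors $Y\perp\g\rho$. Therefore $df\neq0$ and $L^-f\geqslant0$ on
$B(\phi(x),R')\setminus\{\phi(x)\}$.

We claim that, for $0<r_1<r_2\leqslant R$, $k>0$ and $c\in\rn$, the inequality
\begin{equation}\label{chord}
T\leqslant k\sigma+c
\end{equation}
holds on $[r_1,r_2]$ if it holds at both ends. Take $\ep>0$ so small that
$\chi(s)=ks-\ep s^2$ has positive derivative on $[\sigma(r_1),\sigma(r_2)]$, and suppose
that the restriction of
$$ f\circ\phi-\chi(\sigma(d(x,\cdot))) $$
to the compact annulus $r_1\leqslant d(x,\cdot)\leqslant r_2$ has a finite maximum at a
point $z$ with $r_0=d(x,z)\in(r_1,r_2)$. As $z$ could lie on the cut locus, we use
Calabi's device (\cite{Cal}). If $\gamma$ is a minimizing unit speed geodesic from $x$
to $z$ and $\eta>0$ is small, the function $d_\eta=\eta+d(\gamma(\eta),\cdot)$ is
smooth near $z$, and $d_\eta\geqslant d(x,\cdot)$ with equality at $z$. So, for
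$\psi=\chi(\sigma(d_\eta))$, the difference $f\circ\phi-\psi$ has a local maximum at
$z$, and $d\psi_z\neq0$. On a plane $\Pi\subset T_zM$ containing $\g\psi$, Hessian
comparison gives
\begin{align*}
\tr_\Pi\nabla d\psi\leqslant{}&-2\ep\,\sigma'(r_0)^2\\
&+\chi'(\sigma(r_0))\,\sigma'(r_0)\big[a\coth(a(r_0-\eta))-a\coth(ar_0)\big].
\end{align*}
For small $\eta$ this is negative, so $L^+\psi(z)<0\leqslant L^-f(\phi(z))$, contrary
to (T). The maximum is therefore attained on one of the two bounding spheres. Letting
$\ep\to0$, we obtain $f\circ\phi\leqslant k\sigma(d(x,\cdot))+c$ on the annulus, and
\eqref{chord} follows since $\sigma$ is increasing.

If $T(r_1)=-\infty$ for some $r_1<R$, choose a real number $c_0\geqslant T(R)$. The
claim gives $T\leqslant c_0+k(\sigma-\sigma(R))$ on $[r_1,R]$ for all $k>0$, so $\phi$
is constant on $B(x,R)$. Otherwise $T$ is finite and, as a function of $\sigma$, lies
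below its chords: by the claim for those of positive slope, and by monotonicity for
those of slope zero.
\end{proof}

The maps $z\mapsto z^k$, from the hyperbolic disc or the plane to the round sphere or
the plane, give affine functions at $x=0$, so the theorem is sharp. It settles the
questions of the introduction for tame maps.

\begin{thm}\label{open}
Let $\phi:(M^m,g)\to(N^n,h)$, $n\geqslant2$, be a non-constant tame {\hwc} map, for
example one of class $C^2$. Then every point of $M$ is of finite order and $\phi$ is an
open map.
\end{thm}

\begin{proof}
Fix $x_0\in M$. For all sufficiently small $R$, Theorem~\ref{three} applies to each of
the balls $\bar B(x,2R)$, $x\in\bar B(x_0,R)$, with the same $a$ and $b$, and the
ratios $s_a(r)/r$ and $t_b(\rho)/\rho$ which occur lie between $1/2$ and $2$.

Let $W$ be the open set of points near which $\phi$ is constant. If $x_0$ is in its
closure, Theorem~\ref{three} at a point $x\in W\cap B(x_0,R)$ shows that $\phi$ is
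constant on $B(x,2R)$, so $x_0\in W$. Thus $W$ is closed, hence empty.

The function $x\mapsto\mm_x(R)$ is then positive and lower semicontinuous, so it has a
positive lower bound on $\bar B(x_0,R)$. Consequently, the slope between $r=R$ and
$r=2R$ of the convex function of Theorem~\ref{three} is at most some $k\geqslant1$,
independent of $x$, and $k$ also bounds its slopes over $(0,R]$. This gives a constant
$C$ such that, for $x\in\bar B(x_0,R)$ and $0<r\leqslant r'\leqslant R$,
\begin{equation}\label{doubling}
\mm_x(r')\leqslant C(r'/r)^k\mm_x(r),\qquad r^k\leqslant C\mm_x(r).
\end{equation}
In particular, $x_0$ is of finite order.

Since $\mm_x(r)/r\to\lambda(x)$ as $r\to0$, the difference
$\ln t_b(\mm_x(r))-\ln s_a(r)$ is a convex function of $\ln s_a(r)$ which is bounded
above near $-\infty$. It is therefore non-decreasing and, enlarging $C$,
\begin{equation}\label{schwarz}
r\lambda(x)\leqslant C\mm_x(r)
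\end{equation}
for the same $x$ and $r$.

As $R$ can be taken arbitrarily small, openness will follow if $\phi(\bar B(x_0,R))$ is
a neighbourhood of $\phi(x_0)$. Suppose instead that it omits points
$y_j\to\phi(x_0)$. We rescale in the spirit of Zalcman's lemma (\cite{Zal}). Let $x_j$
be a maximum point of
$$ x\mapsto\frac{(R-d(x_0,x))^k}{d(\phi(x),y_j)} $$
on $\bar B(x_0,R)$, and put $\eta_j=R-d(x_0,x_j)$ and $\rho_j=d(\phi(x_j),y_j)$.
Comparison with the value at $x_0$ shows that $\rho_j/\eta_j^k\to0$, and maximality also
gives
\begin{equation}\label{omit}
d(\phi(x),y_j)\geqslant2^{-k}\rho_j\quad\text{for } x\in B(x_j,\eta_j/2).
\end{equation}
For large $j$, there is $r_j\in(0,R)$ with $\mm_{x_j}(r_j)=\rho_j$. By~\eqref{doubling},
$r_j^k\leqslant C\rho_j$, so $r_j/\eta_j\to0$. Identify $T_{x_j}M$ and $T_{y_j}N$
isometrically with $\rn^m$ and $\rn^n$, and set
$$ \Phi_j(v)=\rho_j^{-1}\exp_{y_j}^{-1}\phi\big(\exp_{x_j}(r_jv)\big). $$
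By~\eqref{doubling}, on any ball $|v|\leqslant S$ these maps are defined for large $j$
and uniformly bounded. They are tame and {\hwc} for the rescaled metrics, which converge
smoothly to the Euclidean ones. At $x=\exp_{x_j}(r_jv)$, the estimates \eqref{schwarz}
and~\eqref{doubling} give
$$ r_j\lambda(x)\leqslant C\mm_x(r_j)\leqslant2C\mm_{x_j}((S+1)r_j)
\leqslant2C^2(S+1)^k\rho_j, $$
so their dilations $r_j\lambda/\rho_j$ are locally uniformly bounded. A subsequence
thus converges locally uniformly to a map $\Phi:\rn^m\to\rn^n$, which has property (T)
by Proposition~\ref{tame} and Lemma~\ref{stable}. By the choice of $r_j$ and
by~\eqref{omit},
$$ \max_{|v|\leqslant1}|\Phi(v)-\Phi(0)|=1,\qquad|\Phi|\geqslant2^{-k}. $$

Composing with the inversion in the unit sphere, we obtain a map $\Phi/|\Phi|^2$ which
is bounded, non-constant and still has property (T). By Theorem~\ref{three} with
$a=b=0$, the logarithm of its maximum modulus at the origin is a finite convex function
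of $\ln r$ on the whole real line. Being bounded above, this function is constant. But
it tends to $-\infty$ as $r\to0$, a contradiction.
\end{proof}

The conclusions which the symbol provides at points of finite order now hold without
restriction.

\begin{cor}\label{smooth}
Let $\phi:(M^m,g)\to(N^n,h)$, $n\geqslant2$, be a non-constant smooth {\hwc} map.\\
i) If $n\geqslant3$, its order is everywhere at most $(m-2)/(n-2)$. In particular, if
$m<2n-2$, then $\phi$ is a submersion.\\
ii) Its critical set lies in a countable union of submanifolds of codimension at least
$2n-2$.\\
iii) If $M$ is compact, then $\phi$ is surjective.
\end{cor}

\begin{proof}
By Theorem~\ref{open}, $\phi$ has a symbol $P$ at any point $x$, say of degree $p$. Let
$V=\{v:\partial_vP=0\}$. Then $P$ factors through a {\hwc} polynomial map of degree $p$
on $V^\perp$, and Remark~\ref{symbol} gives
$$ m\geqslant\dim V^\perp\geqslant p(n-2)+2 . $$
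As $x$ is critical exactly when $p\geqslant2$, this proves i).

If $p\geqslant2$, the partial derivatives of order $p-1$ of the components of $\phi$,
in normal coordinates, vanish at all nearby points of order $p$. Their differentials at
$x$ are the corresponding derivatives of $P$, linear forms whose common kernel is $V$.
So, near $x$, the points of order $p$ lie in a submanifold of codimension
$\dim V^\perp\geqslant2n-2$, which proves ii). In iii), the image is open and closed.
\end{proof}

\begin{cor}
Let $M$ be complete with non-negative sectional curvature, $N$ complete and simply
connected with non-positive sectional curvature, and $\phi:M\to N$ a tame {\hwc} map.
If $\mm_x(r)=O(r^p)$ as $r\to0$, then $\mm_x(r)/r^p$ is non-decreasing on
$(0,\infty)$. In particular, if $\phi$ has sublinear growth, it is constant.
\end{cor}

\begin{proof}
If $\phi$ is not constant, $\ln(\mm_x(r)/r^p)$ is convex in $\ln r$ by
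Theorem~\ref{three} and bounded above near $-\infty$, hence non-decreasing. The
hypothesis always holds with $p=1$.
\end{proof}

\begin{rk}
Tameness asks nothing at critical points. Theorem~\ref{open} therefore covers the $C^1$
{\hwc} $p$-harmonic maps which describe $p$-harmonic morphisms (\cite{Lou}), since they
are smooth on their regular set, although their equation degenerates off it.
\end{rk}

\section{Flexibility and conformality}

We now give up tameness. When $m>n$, a map can be corrugated in a nearly vertical
direction, and we shall see that this reduces its defect of conformality by a fixed
factor. The scheme of stages and steps is that of Nash and Kuiper (\cite{Nash,Kui}, see
also~\cite{Gro}), but no shortness assumption is needed. For the complex eikonal
equation, Lipschitz maps which are solutions almost everywhere are constructed
in~\cite{D-M}. The maps below are $C^1$ and are solutions at every point.

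\begin{thm}\label{flex}
Let $\phi_0:(M^m,g)\to(N^n,h)$, $m>n\geqslant2$, be a smooth map which is {\hwc}
outside a compact set $K$. For every $\ep>0$, there is a {\hwc} map $\phi:M\to N$ of
class $C^1$, equal to $\phi_0$ outside $K$ and such that $d(\phi,\phi_0)\leqslant\ep$
everywhere.
\end{thm}

\begin{proof}
The defect of a linear map $A:\rn^m\to\rn^n$ is the trace-free symmetric endomorphism
$$ G(A)=AA^*-\tfrac1n|A|^2\id, $$
and we have to solve $G(d\phi)=0$. If $\xi\in\rn^m$ is a unit vector, $\beta=A\xi$ and
$\zeta\in\rn^n$, then
\begin{equation}\label{change}
G(A+\zeta\otimes\xi)=G(A)+H(\beta,\zeta),
\end{equation}
where $H(\beta,\zeta)$ is the trace-free part of
$\zeta\otimes\beta+\beta\otimes\zeta+\zeta\otimes\zeta$. The right-hand side involves
$A$ only through $G(A)$ and $\beta$, which is why the constants below do not depend on
$|A|$.

Consider the space of triples $(G,\beta,e)$, with $G$ a trace-free symmetric
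endomorphism of $\rn^n$ and $\beta,e\in\rn^n$, normed by $|G|+|\beta|+|e|$. Let $\kk$ be
the compact subset on which $\frac12\leqslant|G|\leqslant1$, $\beta$ is an eigenvector
for the largest eigenvalue of $G$ with $|\beta|^2=\frac1{16n}$, and $e$ is a unit
eigenvector for the smallest one. Denote by $\kk_\eta$ its closed $\eta$-neighbourhood.

\begin{lem}\label{loop}
i) If $\frac12\leqslant|G(A)|\leqslant1$, there are unit vectors $\xi$ and $e$ such that
$(G(A),A\xi,e)\in\kk$.\\
ii) There are $\eta,\delta_0\in(0,1)$ and smooth $\rn^n$-valued functions $v,w$, defined
near $\kk_{2\eta}$, such that on $\kk_{2\eta}$, for $0\leqslant\delta\leqslant\delta_0$
and $t\in\rn$, the vector
$$ \zeta=\delta\cos t\;v+\delta^2\cos2t\;w $$
satisfies $|\zeta|\leqslant2\delta$, $|H(\beta,\zeta)|\leqslant2\delta$ and
$$ |G+H(\beta,\zeta)|^2\leqslant|G|^2-\frac{\delta^2}{8n}. $$
\end{lem}

\begin{proof}
If $\kappa$ is the largest of the eigenvalues $\kappa_i$ of a trace-free $G$, the
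numbers $\kappa-\kappa_i$ are non-negative with sum $n\kappa$, so
$|G|^2\leqslant\sum(\kappa-\kappa_i)^2\leqslant n^2\kappa^2$. Hence, if
$|G|\geqslant\frac12$, the largest eigenvalue is at least $\frac1{2n}$ and, likewise, the
smallest is at most $-\frac1{2n}$.

i) Choose $\beta$ and $e$ with $(G(A),\beta,e)\in\kk$. Then $AA^*\beta=s\beta$ with
$s\geqslant\frac1{2n}$, and $\xi_0=A^*\beta/s$ satisfies $A\xi_0=\beta$ and
$|\xi_0|^2=|\beta|^2/s<1$. Since $m>n$, the kernel of $A$ is non-trivial, and adding a
suitable element of it to $\xi_0$ gives a unit vector $\xi$.

ii) Near $\kk$ we have $G\beta\neq0$, and we put
$$ v=e-\frac{\langle e,G\beta\rangle}{|G\beta|^2}\,G\beta,\qquad
w=-\frac{\langle Gv,v\rangle}{4|G\beta|^2}\,G\beta . $$
On $\kk$, $v=e$ and $\langle Gv,v\rangle+4|\beta|^2|v|^2\leqslant-\frac1{4n}$. Take
$\eta$ so small that, on $\kk_{2\eta}$, $G\beta\neq0$, this last expression is at most
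$-\frac1{6n}$, $|\beta|\leqslant\frac14$ and $|v|\leqslant\frac32$. Since
$|H(\beta,\zeta)|\leqslant|\zeta|(2|\beta|+|\zeta|)$, the first two inequalities hold
for small $\delta$. As $G$ is trace-free,
$$ |G+H(\beta,\zeta)|^2=|G|^2+4\langle G\beta,\zeta\rangle+2\langle G\zeta,\zeta\rangle
+|H(\beta,\zeta)|^2, $$
and, uniformly on $\kk_{2\eta}$,
\begin{align*}
4\langle G\beta,\zeta\rangle&=-\delta^2\cos2t\,\langle Gv,v\rangle ;\\
2\langle G\zeta,\zeta\rangle&=\delta^2(1+\cos2t)\langle Gv,v\rangle+O(\delta^3) ;\\
|H(\beta,\zeta)|^2&\leqslant4\delta^2|\beta|^2|v|^2+O(\delta^3).
\end{align*}
The terms in $\cos2t$ cancel, so the sum of these three lines is at most
$-\frac{\delta^2}{6n}+O(\delta^3)$.
\end{proof}

To compare differentials, we regard $N$ as isometrically embedded in a Euclidean space.

\begin{lem}\label{stage}
There are constants $\theta\in(0,1)$ and $C$, depending only on $m$ and $n$, with the
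following property. Let $\mu,\ep'>0$ and let $\varphi:M\to N$ be smooth, with
$G(d\varphi)=0$ outside $K$ and $|G(d\varphi)|\leqslant\mu^2$. Then there is a smooth
map $\varphi':M\to N$, equal to $\varphi$ outside $K$, such that
$$ d(\varphi',\varphi)\leqslant\ep',\qquad|d\varphi'-d\varphi|\leqslant C\mu,\qquad
|G(d\varphi')|\leqslant\theta^2\mu^2 . $$
\end{lem}

\begin{proof}
Replacing $g$ by $\mu^2g$, we can assume $\mu=1$. The set
$\Sigma=\{|G(d\varphi)|\geqslant\frac12\}$ is compact. By Lemma~\ref{loop}~i) and
continuity, each of its points has an open neighbourhood $U\subset K$ with the following
data: a smooth function $\ell$ without critical points near $\bar U$, an orthonormal
frame of $TN$ near $\varphi(\bar U)$ and a constant vector $e\in\rn^n$, such that, for
$\xi=\g\ell/|d\ell|$ and in this frame,
$$ (G(d\varphi),d\varphi(\xi),e)\in\kk_\eta\quad\text{on } U. $$
An $m$-manifold has covering dimension $m$, so after a refinement we can cover $\Sigma$
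by finitely many such sets $U_1,\dots,U_q$, with data $\ell_i,\xi_i,e_i$, no point
belonging to more than $m+1$ of them. Choose smooth functions $\chi_i:M\to[0,1]$, with
compact support in $U_i$, one of which at least equals $1$ at each point of $\Sigma$.
Fix
$$ \delta=\min\Big\{\delta_0,\frac{\eta}{6(m+1)}\Big\}. $$

Starting from $\varphi_0=\varphi$, we construct smooth maps $\varphi_1,\dots,\varphi_q$,
each sending every $\bar U_j$ into the domain of the $j$-th frame, such that
\begin{itemize}
\item[(a)] $\varphi_i=\varphi_{i-1}$ outside $U_i$,
$d(\varphi_i,\varphi_{i-1})\leqslant\ep'/q$ and
$|d\varphi_i-d\varphi_{i-1}|\leqslant3\delta$;
\item[(b)] on each $U_j$, and in the $j$-th frame, the triples
$(G(d\varphi_i),d\varphi_i(\xi_j),e_j)$ and
$(G(d\varphi_{i-1}),d\varphi_{i-1}(\xi_j),e_j)$ differ by at most $6\delta$;
\item[(c)] $|G(d\varphi_i)|^2\leqslant|G(d\varphi_{i-1})|^2
-\dfrac{\delta^2\chi_i^2}{8n}+\dfrac{\delta^2}{16nq}$.
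\end{itemize}
Suppose that $\varphi_{i-1}$ has been obtained. A given point has been affected by at
most $m+1$ steps so, by (b) and the choice of $\delta$, the triple
$(G(d\varphi_{i-1}),d\varphi_{i-1}(\xi_i),e_i)$ lies in $\kk_{2\eta}$ on $U_i$. Evaluate
$v$ and $w$ on it, view the results as sections of $\varphi_{i-1}^{-1}TN$ through the
$i$-th frame and, for a large number $\nu$, put
$$ \varphi_i=\exp_{\varphi_{i-1}}\Big(\frac{1}{\nu|d\ell_i|}
\big(\delta\chi_i\sin(\nu\ell_i)\,v+\tfrac12\delta^2\chi_i^2\sin(2\nu\ell_i)\,w\big)\Big) $$
on $U_i$, and $\varphi_i=\varphi_{i-1}$ elsewhere. This map is smooth and, uniformly as
$\nu\to\infty$,
$$ \varphi_i=\varphi_{i-1}+O(\nu^{-1}),\qquad
d\varphi_i=d\varphi_{i-1}+\zeta\otimes\xi_i+O(\nu^{-1}), $$
where $\zeta$ is the vector of Lemma~\ref{loop}~ii), with $\delta\chi_i$ in place of
$\delta$ and $t=\nu\ell_i$. Over the support of $\chi_i$, these $1$-jets stay in a
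compact set independent of $\nu$. Hence \eqref{change} and Lemma~\ref{loop}~ii) give
(a), (b) and (c), as well as the condition on the frames, once $\nu$ is large enough.

Let $\varphi'=\varphi_q$. By (a), $d(\varphi',\varphi)\leqslant\ep'$ and
$|d\varphi'-d\varphi|\leqslant3(m+1)\delta$. Summing (c) over $i$, we find that
$|G(d\varphi')|^2$ is at most $1-\frac{\delta^2}{16n}$ on $\Sigma$, and at most
$\frac14+\frac{\delta^2}{16n}$, which is smaller, elsewhere. So we can take
$\theta^4=1-\frac{\delta^2}{16n}$.
\end{proof}

We can suppose $\ep$ so small that the closed $\ep$-neighbourhood of $\phi_0(K)$ in $N$
is compact. Choose $\mu>0$ with $|G(d\phi_0)|\leqslant\mu^2$. Repeated use of
Lemma~\ref{stage} produces smooth maps $\phi_k$, equal to $\phi_0$ outside $K$, with
$$ d(\phi_{k+1},\phi_k)\leqslant2^{-k-1}\ep,\quad
|d\phi_{k+1}-d\phi_k|\leqslant C\theta^k\mu,\quad|G(d\phi_k)|\leqslant\theta^{2k}\mu^2 . $$
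They converge in $C^1$ to a map $\phi:M\to N$ with $G(d\phi)=0$ and
$d(\phi,\phi_0)\leqslant\ep$, as required.
\end{proof}

Since continuous maps can be approximated by smooth ones, the case $K=M$ takes the
following form.

\begin{cor}\label{dense}
If $M^m$ is compact and $m>n\geqslant2$, then, whatever the metrics, every continuous
map from $M$ to $N^n$ is a uniform limit of {\hwc} maps of class $C^1$. In particular,
every homotopy class contains such a map.
\end{cor}

\begin{rk}
For $m>n$, Theorems~\ref{open} and~\ref{flex} do not decide what happens in the classes
$C^{1,\alpha}$ with $0<\alpha\leqslant1/2$, and we do not claim that the exponent $1/2$
is optimal.
\end{rk}

Two examples display the contrast between the two regimes.

\begin{ex}
Let $m>n\geqslant2$ and apply Theorem~\ref{flex} to a non-zero smooth map
$\phi_0:\rn^m\to\rn^n$ with compact support, with $\ep<\max|\phi_0|$. The result is a
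non-constant $C^1$ {\hwc} map with compact support. It has points of infinite order and
is not open, so both conclusions of Theorem~\ref{open} fail for it, even though the
metrics are flat. For $n=2$, we see that the equation
$$ \sum_{i=1}^m\Big(\frac{\partial\phi}{\partial x^i}\Big)^2=0 $$
on $\rn^m$, $m\geqslant3$, has non-zero complex solutions with compact support in class
$C^1$, and none in class $C^{1,\alpha}$ with $\alpha>1/2$.
\end{ex}

\begin{ex}
Let $n<m<2n-2$ and give $\sn^m$ and $\sn^n$ arbitrary metrics. By
Corollary~\ref{smooth}, a non-constant smooth {\hwc} map $\sn^m\to\sn^n$ would be a
submersion, hence a fibre bundle. By the homotopy sequence, its fibre would be an
$(n-2)$-connected closed manifold of dimension between $1$ and $n-3$, which does not
exist. Thus the generator of $\pi_5(\sn^4)$, for instance, has no smooth {\hwc}
representative for any choice of metrics while, by Corollary~\ref{dense}, it has one of
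class $C^1$ for every choice.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ABB} R. Ababou, P. Baird and J. Brossard, Polyn\^omes semi-conformes et
morphismes harmoniques, {\em Math. Z.} {\bf 231} (1999), 589--604.

\bibitem{B-W} P. Baird and J. C. Wood, {\em Harmonic morphisms between Riemannian
manifolds}, London Math. Soc. Monogr. (N.S.) 29, Oxford Univ. Press, 2003.

\bibitem{Cal} E. Calabi, An extension of E. Hopf's maximum principle with an
application to Riemannian geometry, {\em Duke Math. J.} {\bf 25} (1958), 45--56.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy
conservation for solutions of Euler's equation, {\em Comm. Math. Phys.} {\bf 165}
(1994), 207--209.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., $h$-principle and
rigidity for $C^{1,\alpha}$ isometric embeddings, in {\em Nonlinear partial differential
equations}, Abel Symp. 7, Springer, 2012, 83--116.

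\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity
solutions of second order partial differential equations, {\em Bull. Amer. Math. Soc.}
{\bf 27} (1992), 1--67.

\bibitem{D-M} B. Dacorogna and P. Marcellini, {\em Implicit partial differential
equations}, Birkh\"auser, 1999.

\bibitem{Fug} B. Fuglede, Harmonic morphisms between Riemannian manifolds, {\em Ann.
Inst. Fourier (Grenoble)} {\bf 28} (1978), 107--144.

\bibitem{Fug82} B. Fuglede, A criterion of non-vanishing differential of a smooth map,
{\em Bull. London Math. Soc.} {\bf 14} (1982), 98--102.

\bibitem{Gro} M. Gromov, {\em Partial differential relations}, Springer, 1986.

\bibitem{Ish} T. Ishihara, A mapping of Riemannian manifolds which preserves harmonic
functions, {\em J. Math. Kyoto Univ.} {\bf 19} (1979), 215--229.

\bibitem{Kui} N. H. Kuiper, On $C^1$-isometric imbeddings I, II, {\em Indag. Math.}
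{\bf 17} (1955), 545--556, 683--689.

\bibitem{LF} J. Lelong-Ferrand, Geometrical interpretations of scalar curvature and
regularity of conformal homeomorphisms, in {\em Differential geometry and relativity},
Reidel, 1976, 91--105.

\bibitem{Liu} G. Liu, Three-circle theorem and dimension estimate for holomorphic
functions on K\"ahler manifolds, {\em Duke Math. J.} {\bf 165} (2016), 2899--2919.

\bibitem{Lou} E. Loubeau, On $p$-harmonic morphisms, {\em Differential Geom. Appl.}
{\bf 12} (2000), 219--229.

\bibitem{L-O} E. Loubeau and Y.-L. Ou, Biharmonic maps and morphisms from conformal
mappings, {\em Tohoku Math. J.} {\bf 62} (2010), 55--73.

\bibitem{M-V} A. Makki and M. Ville, On harmonic morphisms from $4$-manifolds to Riemann
surfaces and local almost Hermitian structures, arXiv:1307.3903.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, {\em Ann. of Math.} {\bf 60} (1954),
383--396.

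\bibitem{Zal} L. Zalcman, A heuristic principle in complex function theory, {\em Amer.
Math. Monthly} {\bf 82} (1975), 813--817.

\end{thebibliography}

\end{document}
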